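\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mat}{mat}

\title[Branch groups are not products of subgroups with laws]{On group laws and factorizations of branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08; Secondary 20E10, 20E18, 20P05}
\keywords{bounded generation, branch group, group law, probabilistic identity, Hausdorff dimension}

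\begin{document}
\begin{abstract}
We prove that a branch group is never a product of finitely many subgroups that satisfy laws. For cyclic subgroups this is the theorem of Kionke and Schesler that branch groups are not boundedly generated. The main step is to show that a closed subgroup of a profinite branch group has dimension zero as soon as it satisfies a probabilistic identity. The result extends to weakly regular branch groups, but we construct a weakly branch group that is a product of finitely many abelian subgroups.
\end{abstract}
\maketitle

\section*{Introduction}

A group $G$ is the \emph{product} of its subgroups $A_1,\ldots,A_m$ if each of its elements has the form $a_1\cdots a_m$ with $a_i\in A_i$. Products of finitely many cyclic subgroups are called \emph{boundedly generated}. Bartholdi, Grigorchuk, and \v{S}uni\'{k}~\cite[Question 12]{BGS} asked whether a just-infinite branch group can have this property. Kionke and Schesler~\cite[Theorem 1]{KS} showed that no branch group has it. Their proof rests on structure theorems for boundedly generated groups due to Pyber and Segal~\cite{PS} and Shusterman~\cite{Shusterman}.

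Many more groups can be factorized once the factors are allowed to be abelian. For instance, $\Z\wr\Z$ is a product of two abelian subgroups, and Ab\'ert~\cite{Abert02} proved that finitely many abelian subgroups suffice for the full symmetric group of an infinite set. Our main result says that branch groups admit no such factorization, even under a much weaker restriction on the factors. Recall that a group $A$ \emph{satisfies a law} if there is a non-trivial element $w$ of a free group $F_r$ with $w(g)=1$ for all $g\in A^r$. Virtually solvable groups and groups of finite exponent are examples.

\begin{theorem}\label{thm:main}
No branch group is a product of finitely many subgroups each of which satisfies a law.
\end{theorem}

Neither the group nor the factors are assumed to be finitely generated. In particular, a profinite branch group is never a product of finitely many procyclic subgroups. The proof does not use the results of~\cite{KS,PS,Shusterman}.

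We deduce Theorem~\ref{thm:main} from a statement about the size of the individual factors. Let $G$ be a branch group of automorphisms of a rooted tree $T$, and let $\overline G$ be its closure in the profinite group $\Aut(T)$. For a subset $A\subseteq\Aut(T)$ we write $A[d]$ for the set of permutations that $A$ induces on level $d$. The \emph{dimension} of a subgroup $A\leq\overline G$ is
\[
\dim_G(A)=\limsup_{d\to\infty}\frac{\log|A[d]|}{\log|G[d]|}.
\]
For closed subgroups the corresponding lower limit is the Hausdorff dimension~\cite{BS}. Following~\cite{LS}, we call a non-trivial $w\in F_r$ a \emph{probabilistic identity} of a profinite group $A$ if $\{g\in A^r: w(g)=1\}$ has positive Haar measure. If there is no such word, then $A$ is \emph{randomly free}: for every $r$, almost every $r$-tuple in $A$ is a basis of a free subgroup.

\begin{theorem}\label{thm:dim}
Let $G\leq\Aut(T)$ be a branch group and let $A$ be a closed subgroup of $\overline G$. If $A$ satisfies a probabilistic identity, then $\dim_G(A)=0$.
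\end{theorem}

Results of this kind go back to Ab\'ert and Vir\'ag~\cite{AV}, who studied the infinitely iterated wreath product $W_p$ of cyclic groups of prime order $p$. They proved that solvable subgroups of $W_p$ have dimension zero and that closed subgroups of Hausdorff dimension one contain dense free subgroups. They also conjectured that every closed subgroup of positive Hausdorff dimension contains a non-abelian free pro-$p$ group, and so satisfies no law. Fari\~na-Asategui~\cite{FA1} extended the result on solvable subgroups to other iterated wreath products on regular trees, and he showed that self-similar subgroups of positive Hausdorff dimension satisfy no law. In~\cite{FA2} he reports, more generally, that almost all projections of a positive-dimensional subgroup of $W_p$ are weakly branch. This is also an obstruction to laws, because closed weakly branch groups are randomly free by a theorem of Ab\'ert~\cite{Abert05}.

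For $G=W_p$, Theorem~\ref{thm:dim} shows that every closed subgroup of positive dimension is randomly free. This gives the conjecture of Ab\'ert and Vir\'ag with abstract free groups in place of free pro-$p$ groups; we do not prove the pro-$p$ version. For Theorem~\ref{thm:main} it is essential that the dimension is measured in an arbitrary branch group. Indeed, the tree may have unbounded valency, and a branch subgroup of $W_p$ may have Hausdorff dimension zero in $W_p$; see~\cite{FA2}.

Theorem~\ref{thm:dim} yields the following more precise form of Theorem~\ref{thm:main}. Its second part extends the observation in~\cite{AV} that positive-dimensional closed subgroups of $W_p$ are not generated by countably many solvable subgroups.

\begin{theorem}\label{thm:general}
Let $G\leq\Aut(T)$ be a branch group and let $H\leq\overline G$ be a subgroup with $\dim_G(H)>0$. Suppose that
\begin{enumerate}
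\item $H$ is the product of finitely many subgroups $A_i$, or
\item $H$ is closed and is generated, as an abstract group, by countably many subgroups $A_i$.
\end{enumerate}
Then the closure of some $A_i$ is randomly free.
\end{theorem}

This applies to every weakly regular branch group $H$, such as the Basilica group~\cite{GZ}. One might therefore expect Theorem~\ref{thm:main} to hold for all weakly branch groups, but it fails already for abelian factors.

\begin{theorem}\label{thm:example}
There is a profinite weakly branch group that is a product of finitely many closed abelian subgroups.
\end{theorem}

We do not know whether a weakly branch group can be boundedly generated.

Finally, we add an observation on the second topic of~\cite{KS}. For a field $k$, let $\mat_k(n)$ be the least $r$ such that for every graph on $\{1,\ldots,n\}$ there are $(r\times r)$-matrices $a_1,\ldots,a_n$ over $k$ with $a_ia_j\neq a_ja_i$ precisely when $i$ and $j$ are adjacent. This function was introduced by Ab\'ert~\cite{Abert06}. Kionke and Schesler proved $\mat_k(n)\geq\lfloor n/2\rfloor+1$ and, for $|k|>2$, the upper bound $n+1$. Their lower bound is off by at most one.

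\begin{proposition}\label{prop:mat}
For every field $k$ and every $n\geq 1$ we have $\mat_k(n)\leq\lfloor n/2\rfloor+2$.
\end{proposition}

\section{Branch groups are not products of subgroups with laws}

Throughout, $T$ is a locally finite rooted tree in which all vertices of a level have the same number of children, and this number is at least two. We write $L_n$ for the $n$-th level. Groups act on the right, and a vertex counts as lying below itself. For $G\leq\Aut(T)$ we denote by $\St_G(n)$ the pointwise stabilizer of $L_n$. The \emph{rigid stabilizer} $\Rist_G(v)$ consists of the elements of $G$ that fix all vertices not lying below $v$. The rigid stabilizers of the vertices in $L_n$ generate their direct product $\Rist_G(n)\leq\St_G(n)$. Note that $\overline G[d]=G[d]$ for all $d$.

\begin{definition}
Let $G\leq\Aut(T)$ be transitive on every level. Then $G$ is a \emph{branch group} if $\Rist_G(n)$ has finite index in $G$ for all $n$, and a \emph{weakly branch group} if $\Rist_G(n)\neq1$ for all $n$.
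\end{definition}

Kionke and Schesler work with the more general algebraic definition of~\cite[Definition 1.1]{BGS}. There, an infinite group $G$ comes with a descending chain of normal subgroups $H_n=H_n^{(1)}\times\cdots\times H_n^{(k_n)}$ of finite index, where $H_0=G$ and $k_0=1$. The factors of $H_n$ are permuted transitively by conjugation, and each of them contains $k_{n+1}/k_n\geq2$ factors of $H_{n+1}$. These factors, ordered by inclusion, form a rooted tree $T$ on which $G$ acts level-transitively. Since $H_n^{(j)}$ centralizes the other factors of $H_n$, it is mapped into the rigid stabilizer of the corresponding vertex. Hence the image of $G$ in $\Aut(T)$ is a branch group in the above sense. We prove Theorem~\ref{thm:main} for both definitions, postponing the proof of Theorem~\ref{thm:dim} to the next section.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that every $\overline{A_i}$ satisfies a probabilistic identity. For a finite product $P=\overline{A_{i_1}}\cdots\overline{A_{i_m}}$, Theorem~\ref{thm:dim} gives
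\[
\log|P[d]|\leq\sum_{j=1}^m\log|A_{i_j}[d]|=o(\log|G[d]|)\qquad(d\to\infty).
\]
Since $\dim_G(H)>0$ and $|G[d]|\geq|L_d|\to\infty$, it follows that
\[
\inf_d\frac{|P[d]|}{|H[d]|}=0.
\]
Thus $H$ is not contained in $P$, which is a contradiction in case (1). In case (2) it follows that $P$ is a compact subset of $H$ of Haar measure zero. This is again a contradiction, because $H$ is the union of countably many such products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A factorization into subgroups that satisfy laws passes to quotients. We may therefore assume that $G\leq\Aut(T)$ is a branch group as in the definition above. A law of a subgroup also holds in its closure, where it is a probabilistic identity. As $\dim_G(G)=1$, the claim follows from Theorem~\ref{thm:general}.
\end{proof}

Let us recall why weakly regular branch groups have positive dimension; cf.~\cite{FA1}. Such a group $H$ acts on an $m$-ary tree $T$. It has a non-trivial subgroup $K$ which contains the product $K\times\cdots\times K$ acting on the $m$ subtrees below the first level. If $K[e]\neq1$, then $|H[d]|\geq2^{m^{d-e}}$ for $d\geq e$, whereas $|\Aut(T)[d]|\leq(m!)^{m^d}$. So Theorem~\ref{thm:general} applies with $G=\Aut(T)$.

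\section{Probabilistic identities force dimension zero}

The proof of Theorem~\ref{thm:dim} has two parts. We first show that a subgroup of a branch group is small if its action on a small proportion of the subtrees determines its action on most vertices. We then show that a probabilistic identity leads to this situation.

The first lemma is a special case of Shearer's entropy inequality~\cite{CGFS}.

\begin{lemma}\label{lem:support}
Let $K$ be a transitive permutation group on a finite set $\Omega$. Let $S\leq K$ and let $M$ be the set of points moved by $S$. Then $\log|S|\leq\frac{|M|}{|\Omega|}\log|K|$.
\end{lemma}

\begin{proof}
Write $\Omega=\{\omega_1,\ldots,\omega_N\}$, let $K_i$ be the pointwise stabilizer of $\omega_1,\ldots,\omega_i$, and put $c_i=\log|K_{i-1}:K_i|$. Then $\sum_i c_i=\log|K|$. The index $|S\cap K_{i-1}:S\cap K_i|$ is at most $|K_{i-1}:K_i|$, and it equals $1$ if $\omega_i\notin M$. Hence $\log|S|\leq\sum_{\omega_i\in M}c_i$. Applying this to the conjugates of $S$, we obtain $\log|S|\leq\sum_{\omega_i\in Mx}c_i$ for all $x\in K$. By transitivity, each $\omega_i$ lies in $Mx$ for a proportion $|M|/|\Omega|$ of the elements $x$. The claim follows by averaging over $x$.
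\end{proof}

Let $A\leq\Aut(T)$, let $d\geq n$, and let $Y\subseteq L_d$. We say that $v\in L_d$ is \emph{$n$-determined by $Y$} if every element of $\St_A(n)$ that fixes $Y$ pointwise also fixes $v$. Since $\St_A(n)$ is normal in $A$, this relation between $v$ and $Y$ is $A$-invariant. For $U\subseteq L_n$ let $L_d(U)$ be the set of vertices of $L_d$ that lie below a vertex of $U$. We define
\[
M_{n,d}(U)=\{v\in L_d: v\text{ is not $n$-determined by }L_d(U)\}.
\]

\begin{lemma}\label{lem:count}
Let $G\leq\Aut(T)$ be a branch group and let $A\leq\overline G$. For all $d\geq n$ and $U\subseteq L_n$ we have
\[
\log|A[d]|\leq\log|G:\Rist_G(n)|+\left(\frac{|U|}{|L_n|}+\frac{|M_{n,d}(U)|}{|L_d|}\right)\log|G[d]|.
\]
\end{lemma}

\begin{proof}
Put $R=\Rist_G(n)[d]$ and $B=A[d]\cap R$. As $A[d]\leq G[d]$, the index of $B$ in $A[d]$ is at most $|G:\Rist_G(n)|$. The group $R$ is the direct product of the groups $\Rist_G(u)[d]$ with $u\in L_n$, which have disjoint supports and are conjugate in $G[d]$. Thus $R$ induces a group of order $|R|^{|U|/|L_n|}$ on $L_d(U)$. Consequently, the image of the restriction map $B\to\Sym(L_d(U))$ has order at most $|G[d]|^{|U|/|L_n|}$. The elements of its kernel are induced by elements of $\St_A(n)$ that fix $L_d(U)$ pointwise, so they move only vertices in $M_{n,d}(U)$. It remains to apply Lemma~\ref{lem:support} to this kernel, with $K=G[d]$.
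\end{proof}

Let $\partial T$ be the space of infinite rays starting at the root. We write $y_n$ for the vertex of level $n$ on $y\in\partial T$. A random ray is called \emph{diffuse} if it takes each value with probability zero. In the next proof we follow a point along the prefixes of a word and then perturb the last letter. This idea comes from Ab\'ert~\cite{Abert05}. Here we need an estimate that is uniform over all deep levels.

\begin{lemma}\label{lem:words}
Let $A\leq\Aut(T)$ be a closed subgroup that satisfies a probabilistic identity in $F_r$, and let $y\in\partial T$. Then there are $\beta>0$, an integer $n_0$, and a finite, possibly empty, set $W\subseteq F_r$ such that the following hold for a Haar random $g\in A^r$.
\begin{enumerate}
\item For every $u\in W$ the random ray $y\,u(g)$ is diffuse.
\item For all $d\geq n\geq n_0$, the vertex $y_d$ is $n$-determined by $\{y_d\,u(g):u\in W\}$ with probability at least $\beta$.
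\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is a probabilistic identity, then $y\,w(g)$ is not diffuse. We can therefore choose a non-trivial reduced word $w=a_1\cdots a_\ell\in F_r$ of minimal length for which $y\,w(g)$ is not diffuse. Here the $a_i$ are free generators or their inverses. Choose $z\in\partial T$ and $\beta>0$ with $\Prob(y\,w(g)=z)=2\beta$. Put $w_i=a_1\cdots a_i$, so that $w_0=1$, and let
\[
W=\{w_{\ell-1}^{-1}w_i:0\leq i\leq\ell-2\}.
\]
The elements of $W$ are non-trivial and shorter than $w$. This proves (1).

The sets $C_n=\{g\in A^r:y_n\,w(g)=z_n\}$ decrease to a set of measure $2\beta$. Choose $n_0$ with $\Prob(C_{n_0})\leq3\beta$ and fix $d\geq n\geq n_0$. Then
\begin{equation}\label{eq:C}
\Prob(C_d)\geq2\beta\qquad\text{and}\qquad\Prob(C_n\setminus C_d)\leq\beta.
\end{equation}
For $v\in L_d$ let $E(v)$ be the set of $g\in A^r$ such that $v\,w_{\ell-1}(g)$ is $n$-determined by $\{v\,w_i(g):0\leq i\leq\ell-2\}$. We claim that $\Prob(E(y_d))\geq\beta$.

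The set $C_n\setminus E(y_d)$ is a finite disjoint union of sets
\[
Z=\{g\in C_n: y_d\,w_i(g)=v_i\text{ for }0\leq i\leq\ell-1\},
\]
where $v_0,\ldots,v_{\ell-1}\in L_d$ and $v_{\ell-1}$ is not $n$-determined by $\{v_0,\ldots,v_{\ell-2}\}$. Fix such a set $Z$, and choose $s\in\St_A(n)$ that fixes $v_0,\ldots,v_{\ell-2}$ and moves $v_{\ell-1}$. For $g\in A^r$ define $g'\in A^r$ by changing only the coordinate that belongs to the letter $a_\ell$, in such a way that
\[
a_\ell(g')=s\,a_\ell(g).
\]
The map $g\mapsto g'$ is a left or right translation in one coordinate, so it is a measure-preserving bijection of $A^r$.

Let $g\in Z$. We check that $v_{i-1}\,a_i(g')=v_i$ for $1\leq i\leq\ell-1$. This is clear if $a_i\neq a_\ell^{\pm1}$. If $a_i=a_\ell$, then $a_i(g')=s\,a_i(g)$, and $s$ fixes $v_{i-1}$. If $a_i=a_\ell^{-1}$, then $a_i(g')=a_i(g)s^{-1}$. In this case $i\leq\ell-2$ because $w$ is reduced, and so $s$ fixes $v_i$. Moreover $g'\in C_n$, since $s$ acts trivially on $L_n$. Thus $g'\in Z$. If in addition $g\in C_d$, then
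\[
y_d\,w(g')=v_{\ell-1}\,s\,a_\ell(g)\neq v_{\ell-1}\,a_\ell(g)=z_d,
\]
so $g'\notin C_d$. This shows that $\Prob(Z\cap C_d)\leq\Prob(Z\setminus C_d)$. Summing over all $Z$ gives
\[
\Prob(C_d\setminus E(y_d))\leq\Prob(C_n\setminus C_d),
\]
and the claim follows from~\eqref{eq:C}.

Now let $E'(v)$ be the set of $g\in A^r$ such that $v$ is $n$-determined by $\{v\,u(g):u\in W\}$. By the definition of $W$ we have $g\in E(v)$ if and only if $g\in E'(v\,w_{\ell-1}(g))$. As $w_{\ell-1}(g)$ permutes the $A$-orbit $O$ of $y_d$, the number of $v\in O$ with $g\in E(v)$ equals the number of $v\in O$ with $g\in E'(v)$. Integration over $g$ yields
\[
\sum_{v\in O}\Prob(E(v))=\sum_{v\in O}\Prob(E'(v)).
\]
Simultaneous conjugation by $b\in A$ preserves the measure on $A^r$, and it maps $E(v)$ onto $E(vb)$ and $E'(v)$ onto $E'(vb)$. So in both sums the terms do not depend on $v$. We conclude that $\Prob(E'(y_d))=\Prob(E(y_d))\geq\beta$, which is (2).
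\end{proof}

Lemma~\ref{lem:words} provides many disjoint sets of bounded size that determine a given vertex, and a sparse random set is likely to contain one of them. The same principle was used by Katz and Trevisan~\cite{KT} to bound the rate of locally decodable codes.

\begin{lemma}\label{lem:sample}
Let $A\leq\Aut(T)$ be a closed subgroup that satisfies a probabilistic identity and let $0<t<1$. Let $U_n$ be the random subset of $L_n$ that contains each vertex independently with probability $t$. Then for every $y\in\partial T$ the numbers
\[
q_n(y)=\sup_{d\geq n}\Prob\bigl(y_d\in M_{n,d}(U_n)\bigr)
\]
tend to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Fix $y$ and take $\beta$, $n_0$, and $W\subseteq F_r$ from Lemma~\ref{lem:words}. Let $m\geq1$, and let $g^{(1)},\ldots,g^{(m)}\in A^r$ be Haar random, independent of each other and of $U_n$. Put
\[
Y_j=\{y\,u(g^{(j)}):u\in W\}\subseteq\partial T.
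\]
Let $D_n$ be the event that, for some $i\neq j$, a ray in $Y_i$ and a ray in $Y_j$ pass through the same vertex of $L_n$. Two independent diffuse rays are almost surely distinct. Hence the events $D_n$ decrease to a null set, and $\Prob(D_n)\to0$.

Let $d\geq n\geq n_0$. Put $\chi_j=1$ if $y_d$ is $n$-determined by $\{x_d:x\in Y_j\}$, and $\chi_j=0$ otherwise. The $\chi_j$ are independent and have expectation at least $\beta$. Call $j$ \emph{covered} if $\{x_n:x\in Y_j\}\subseteq U_n$. If some $j$ with $\chi_j=1$ is covered, then $y_d\notin M_{n,d}(U_n)$. Given $g^{(1)},\ldots,g^{(m)}$ for which $D_n$ does not occur, the indices $j$ are covered independently, each with probability at least $t^{|W|}$. Therefore
\begin{align*}
\Prob\bigl(y_d\in M_{n,d}(U_n)\bigr)
&\leq\Prob(D_n)+\mathbb E\prod_{j=1}^m\bigl(1-t^{|W|}\chi_j\bigr)\\
&\leq\Prob(D_n)+\bigl(1-\beta t^{|W|}\bigr)^m.
\end{align*}
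This bound does not depend on $d$, so $\limsup_n q_n(y)\leq(1-\beta t^{|W|})^m$. As $m$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $0<t<1$, and let $U_n$ and $q_n$ be as in Lemma~\ref{lem:sample}. Let $\mu$ be the probability measure on $\partial T$ for which $y_d$ is uniformly distributed in $L_d$ for every $d$. Each function $q_n\colon\partial T\to[0,1]$ is measurable, being a supremum of countably many locally constant functions. By dominated convergence, $\varepsilon_n=\int q_n\,d\mu$ tends to $0$. For all $d\geq n$ we have
\[
\mathbb E\,\frac{|U_n|}{|L_n|}=t\qquad\text{and}\qquad
\mathbb E\,\frac{|M_{n,d}(U_n)|}{|L_d|}=\int\Prob\bigl(y_d\in M_{n,d}(U_n)\bigr)\,d\mu(y)\leq\varepsilon_n.
\]
Taking expectations in Lemma~\ref{lem:count} therefore gives
\[
\log|A[d]|\leq\log|G:\Rist_G(n)|+(t+\varepsilon_n)\log|G[d]|.
\]
We divide by $\log|G[d]|$ and let $d\to\infty$ to obtain $\dim_G(A)\leq t+\varepsilon_n$. Letting $n\to\infty$ and then $t\to0$ completes the proof.
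\end{proof}

\section{A weakly branch group that is a product of abelian subgroups}

Our example is built from general linear groups. Factorizations of the following kind are known, cf.~\cite{Abert02}, and we include a short argument.

\begin{lemma}\label{lem:GL}
For every $m\geq3$ the group $\GL_{2m}(\F_2)$ is a product of $54$ abelian subgroups.
\end{lemma}

\begin{proof}
We use blocks of size $m\times m$. The matrices $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ form an abelian subgroup $U^+$, and the matrices $l(x)=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ form an abelian subgroup $U^-$. For $e\in\GL_m(\F_2)$ put $h(e)=\diag(e,e^{-1})$. Then
\[
h(e)=u(e)\,l(e^{-1})\,u(e)\,u(1)\,l(1)\,u(1).
\]
Thompson~\cite{Thompson} proved that every element of $\GL_m(\F_2)$ is a commutator if $m\geq3$. Given $e,f\in\GL_m(\F_2)$, we can thus write $ef=pqp^{-1}q^{-1}$, and then
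\[
\diag(e,f)=h(p)\,h(q)\,h(p^{-1}q^{-1})\,h(f^{-1})
\]
is a product of $24$ elements of $U^+\cup U^-$.

Let $g\in\GL_{2m}(\F_2)$ have upper blocks $a$ and $b$. The column spaces of $a$ and $b$ together span $\F_2^m$. So there is a matrix $x$ such that $bx$ maps $\ker a$ onto a complement of the column space of $a$ and vanishes on a complement of $\ker a$. Then the upper left block $a+bx$ of $g\,l(x)$ is invertible, and block elimination gives $g\,l(x)\in U^-\diag(e,f)\,U^+$ for some $e,f$. Hence $g$ is a product of $27$ elements of $U^+\cup U^-$, and $\GL_{2m}(\F_2)=(U^+U^-)^{27}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We construct finite sets $L_n$, transitive groups $G_n\leq\Sym(L_n)$, and subgroups $X_n,Y_n\leq G_n$ with $G_n=X_nY_nX_n$. Let $L_0$ be a single point and let $G_0=X_0=Y_0=1$.

Suppose that these objects are defined for some $n$. Put $V=\F_2^{6|L_n|}$, $\Lambda=\Lambda_n=\GL(V)$, and $L_{n+1}=L_n\times V$. Let $N$ be the group of all maps $L_n\to V$. We let $f\in N$, $\lambda\in\Lambda$, and $g\in G_n$ act on $L_{n+1}$ by
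\[
(\omega,v)f=(\omega,v+f(\omega)),\qquad(\omega,v)\lambda=(\omega,v\lambda),\qquad(\omega,v)g=(\omega g,v).
\]
These permutations generate a transitive group $G_{n+1}=N\rtimes(\Lambda\times G_n)$. Its action on the first coordinate is an epimorphism $G_{n+1}\to G_n$ with kernel $N\Lambda$.

Call $f\in N$ \emph{independent} if the family $(f(\omega))_{\omega\in L_n}$ is linearly independent. The set of independent maps is invariant under conjugation by $G_n$, and it is a single orbit under conjugation by $\Lambda$. Every $f\in N$ is a sum of two independent maps. Indeed, since $\dim V\geq2|L_n|$, there is an independent $e$ whose values span a subspace that meets the span of the values of $f$ trivially, and then $f+e$ is independent as well. It follows that
\begin{equation}\label{eq:cover}
\Lambda f'\Lambda f''\Lambda=N\Lambda\qquad\text{for all independent }f',f''\in N.
\end{equation}
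Fix an independent $f\in N$ and put
\[
X_{n+1}=\Lambda\times X_n,\qquad Y_{n+1}=f(\Lambda\times Y_n)f^{-1}.
\]
Let $g\in G_n$, say $g=xyx'$ with $x,x'\in X_n$ and $y\in Y_n$. As $\Lambda$ commutes with $G_n$, the set $X_{n+1}Y_{n+1}X_{n+1}$ contains
\[
\Lambda x\cdot f\Lambda yf^{-1}\cdot\Lambda x'=\Lambda\,(xfx^{-1})\,\Lambda\,\bigl(xyf^{-1}(xy)^{-1}\bigr)\,\Lambda\,g,
\]
which equals $N\Lambda g$ by~\eqref{eq:cover}. Hence $G_{n+1}=X_{n+1}Y_{n+1}X_{n+1}$.

The sets $L_n$ are the levels of a rooted tree $T$, and $G=\varprojlim G_n$ is a closed level-transitive subgroup of $\Aut(T)$. The inclusions $G_n\leq G_{n+1}$ embed $G_n$ in $G$ as a group that changes only the first $n$ coordinates of a vertex. Under the embedding of $G_{n+1}$, a non-zero map in $N$ supported at a single $\omega\in L_n$ becomes a non-trivial element of $\Rist_G(\omega)$. So $G$ is weakly branch.

We have $X_{n+1}=\Lambda_n\times X_n$ and $Y_{n+1}\cong\Lambda_n\times Y_n$, and in both cases the map $G_{n+1}\to G_n$ induces the projection onto the second factor. Thus the closed subgroups $X=\varprojlim X_n$ and $Y=\varprojlim Y_n$ of $G$ are isomorphic to the profinite group $\prod_n\Lambda_n$. By Lemma~\ref{lem:GL}, applied in each coordinate, both are products of $54$ closed abelian subgroups. Finally, $XYX$ is compact and dense in $G$, so $G=XYX$.
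\end{proof}

\section{An upper bound for representations of graphs}

It remains to prove the bound on Ab\'ert's function. We realize every graph in a Heisenberg group.

\begin{proof}[Proof of Proposition~\ref{prop:mat}]
Fix a graph on $\{1,\ldots,n\}$ and put $s=\lfloor n/2\rfloor$. Let $e_1,\ldots,e_n$ be the standard basis of $k^n$. Let $\gamma$ be the alternating form on $k^n$ such that, for $i<j$, the value $\gamma(e_i,e_j)$ is $1$ if $i$ and $j$ are adjacent and $0$ otherwise. Like every alternating space of dimension $n$, the space $(k^n,\gamma)$ is the orthogonal sum of its radical and at most $s$ hyperbolic planes. So there are linear maps $\varphi,\psi$ from $k^n$ to the space $k^s$ of row vectors with
\[
\gamma(x,y)=\varphi(x)\psi(y)^{\mathsf T}-\varphi(y)\psi(x)^{\mathsf T}.
\]
The matrices
\[
a_i=\begin{pmatrix}1&\varphi(e_i)&0\\0&I_s&\psi(e_i)^{\mathsf T}\\0&0&1\end{pmatrix}\in\GL_{s+2}(k)
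\]
represent the graph, since $a_ia_j-a_ja_i$ has the entry $\gamma(e_i,e_j)$ in its upper right corner and zeros elsewhere.
\end{proof}

\end{document}
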